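\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mls}{m_{\mathrm{LS}}}
\newcommand{\mll}{m_{\mathrm{LL}}}
\newcommand{\ms}{m_{\mathrm{S}}}

\title{Online Bin Covering with Advice: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In online bin covering, $n$ items with sizes in $(0,1]$ are assigned
  to bins as they arrive, and the aim is to have as many bins as
  possible reach a total size of~$1$. Without advice, the best
  competitive ratio is~$1/2$. Boyar, Favrholdt, Kamali, and Larsen
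  proved that $O(\log\log n)$ bits of advice give an asymptotic
  competitive ratio of~$8/15$. We prove this theorem with an algorithm
  consisting of two greedy rules, whose analysis needs no case
  distinction on the input.

  The statement obtained is slightly stronger than the original one.
  The algorithm covers at least $\frac{8}{15}\opt-2$ bins and reads
  $(1+o(1))\log\log n$ bits of advice, where the leading constant is
  the best possible.
\end{abstract}

\section{Introduction}

An instance of the bin covering problem~\cite{AJKL84} is a sequence
$\sigma$ of items with arbitrary real sizes in $(0,1]$. The items must
be distributed among bins, and a bin counts as \emph{covered} once the
sizes of its items add up to~$1$ or more. An online algorithm commits
to a bin for each item before it sees the next one. We write
$\alg(\sigma)$ for the number of bins that an algorithm $\alg$ covers,
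and $\opt(\sigma)$ for the largest number that can be covered. The
algorithm is \emph{$c$-competitive} if
$\alg(\sigma)\ge c\cdot\opt(\sigma)-O(1)$ for all~$\sigma$. For the
\emph{asymptotic} competitive ratio, the additive loss may be
$o(\opt(\sigma))$. Logarithms are base~$2$.

\subsection{Offline and online algorithms}

Offline, the problem is NP-hard but has an asymptotic fully
polynomial-time approximation scheme~\cite{JS03}. The basic online
algorithm is Dual-Next-Fit, which fills one bin until it is covered and
then moves on to a new one. It is $1/2$-competitive~\cite{AJKL84}, and
Csirik and Totik~\cite{CT88} showed that this ratio cannot be improved.

\subsection{Online algorithms with advice}

In the tape model~\cite{HKK10,BKKKM17}, an oracle that knows $\sigma$
prepares an infinite bit string for the algorithm. The \emph{advice
complexity} $s(n)$ is the largest number of bits read on any sequence
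of length at most~$n$.

Boyar, Favrholdt, Kamali, and Larsen~\cite{BFKL21} introduced advice
for bin covering. They showed that $o(\log\log n)$ bits do not help,
whereas $O(\log\log n)$ bits give an asymptotic ratio of~$8/15$. Their
algorithm receives eight approximate values. It divides the small items
into ``black'' and ``white'' ones, treats the large items in three
cases, and is replaced by another algorithm on some inputs. Brodnik,
Nilsson, and Vujovi\'c~\cite{BNV25} refined this construction with
further cases and reached the ratio~$135/242$. The same
authors~\cite{BNV23} obtained the ratio $2/3$ when the advice contains
the exact size of one item. For arbitrary item sizes, the length of
such advice is not bounded in terms of~$n$.

\subsection{Contributions}

We give a short, self-contained proof of the $8/15$ theorem
of~\cite{BFKL21}. Theorem~\ref{thm:main} provides an algorithm with
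$\alg(\sigma)\ge\frac{8}{15}\opt(\sigma)-2$ whose advice consists of
one power of two and $27$ further bits. The same proof gives the
asymptotic ratio $15/28$ with $O(\log\log n)$ bits. We do not reach the
ratio of~\cite{BNV25}; the gain is in the simplicity of the algorithm
and its analysis.

The proof is all in Section~\ref{sec:alg}, which can be read on its
own. Section~\ref{sec:lower} recalls the lower bound of~\cite{BFKL21},
in a form showing that the length of our advice is optimal up to
lower-order terms.

\subsection{Techniques}

The overall plan is that of~\cite{BFKL21}. Any two items of size at
least $1/2$ cover a bin, and to beat the ratio $1/2$ one must often
make do with one such item. For this purpose, some bins are
\emph{reserved} and filled with small items up to a level~$d$, always
choosing the least loaded bin. The advice points to a window of large
items to be put in these bins, and those smaller than $1-d$ receive a
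second large item later. The classification of the optimal bins and the
rounding of the advice also come from~\cite{BFKL21}. The use of more
windows, with fewer reserved bins, appears in~\cite{BNV25}.

The main obstacle is that $d$ can be too small to be communicated. The
algorithm must reach this unknown level without spending small items
that it needs for other bins. The black and white items
of~\cite{BFKL21,BNV25} serve this purpose. We replace them by a single
\emph{capacity}~$\tau$ for the small items in a reserved bin. The
amount spent is then bounded by definition, so $\tau$ is only needed up
to a constant additive error, and $d$ is not needed at all. Sorting the
optimal bins by their content of small items shows how to
choose~$\tau$. That level $d$ is reached then follows by setting aside
the last item of each bin, a standard step in the analysis of greedy
scheduling~\cite{G66,AGJ21}.

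For the large items, the advice tells us how many second items to use.
One averaging argument over six windows then covers every input.

\section{Advice of size $\log\log n-O(1)$ is necessary}
\label{sec:lower}

The following argument is the one in~\cite{BFKL21}, which builds
on~\cite{CT88}. We only restrict their sequences to powers of two and
keep track of the constant.

\begin{theorem}\label{thm:lower}
  Fix $\mu>0$. If
  $\alg(\sigma)\ge(\frac12+\mu)\opt(\sigma)-o(\opt(\sigma))$ for
  all~$\sigma$, then $\alg$ has advice complexity
  $s(n)\ge\log\log n-O(1)$.
\end{theorem}

\begin{proof}
  Let $t=4^k$ be the largest power of four with $2t\le n$. For
  $0\le i\le k$, let $\sigma_i$ have a prefix of $t$ items of size
  $1/(2t)$ and a suffix of $t/2^i$ items of size $1-2^i/(2t)$. Every
  covered bin contains a suffix item, and
  $\opt(\sigma_i)=t/2^i\ge2^k$. Hence, for large $n$, we have
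  $2\alg(\sigma_i)\ge(1+\mu)t/2^i$ for all~$i$.

  A string of $s(n)$ advice bits determines how the prefix is packed.
  Let $m_i$ be the number of bins that get at least $2^i$ prefix items.
  All other bins need two suffix items to be covered. So, if the string
  is the advice for $\sigma_i$, then $2\alg(\sigma_i)\le t/2^i+m_i$,
  and thus $2^im_i\ge\mu t$. On the other hand,
  $\sum_i2^im_i\le2t$, since a bin with $y$ prefix items contributes at
  most $2y$ to the sum. Each string therefore serves at most $2/\mu$ of
  the $k+1$ sequences, and $2^{s(n)}\ge\mu(k+1)/2=\Omega(\log n)$.
\end{proof}

\section{An algorithm with advice of size $(1+o(1))\log\log n$}
\label{sec:alg}

Items of size at least $1/2$ are \emph{large}, and the others are
\emph{small}. We number the large items $1,2,\ldots,\ell$ in their
order of arrival.

\subsection{Describing the algorithm}

The advice specifies integers $r,j,b\ge0$ and a capacity~$\tau$. The
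algorithm $\alg$ opens $r$ \emph{reserved} bins. Each of them holds a
\emph{small pile} and a \emph{large pile}, both initially empty. The
\emph{height} of a pile is the total size of its items. There are two
rules.

\begin{itemize}
\item A small item goes on top of a lowest small pile, provided that
  the resulting height is at most~$\tau$. Otherwise (or if $r=0$), it
  is packed by Dual-Next-Fit in separate bins.
\item Each of the $r+b$ large items numbered $jr+1,\ldots,jr+r+b$ goes
  on top of a lowest large pile. The other large items are packed two
  to a bin in separate bins.
\end{itemize}

We will choose the advice so that, for some $d$, all small piles reach
height $d$ and all large piles reach height~$1-d$.

\subsection{Choosing the advice}

Fix an optimal packing and consider its covered bins. Such a bin is an
\emph{S-bin} if its small items alone cover it. Otherwise, it is an
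\emph{LS-bin} if it has exactly one large item, and an \emph{LL-bin} if
it has more. Denoting the numbers of these bins by $\ms$, $\mls$, and
$\mll$, we have $\opt(\sigma)=\ms+\mls+\mll$. The number of large items
outside the LS-bins is
\[
  x=\ell-\mls\ge2\mll .
\]
Let $c_i$ be the total size of the small items in the $i$th LS-bin,
with the bins ordered so that
\[
  1>c_1\ge c_2\ge\cdots\ge c_{\mls}.
\]
We put $c_0=1$, so that what follows also applies when $r=0$.

Let $\eps=1/420$, and let $u\ge1$ be the largest power of two not
exceeding $1+\eps\mls$. The oracle chooses the advice as follows.

\begin{itemize}
\item $r$ is $\mls/7$, rounded down to a multiple of~$u$. Set
  $d=c_{3r}$, and call a large item \emph{bad} if it is smaller
  than~$1-d$.
\item $\tau$ is $c_r+d$, rounded up to a multiple of~$\eps$.
\item $j\in\{0,\ldots,5\}$ minimizes the number of bad items in the
  \emph{window} of large items $jr+1,\ldots,jr+r$.
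\item $b$ is the number of bad items in this window, rounded up to a
  multiple of~$u$.
\end{itemize}

Since $u$ divides $r$, we have $b\le r$. Thus $jr+r+b\le7r\le\ell$, and
all the large items mentioned in the second rule exist.

\subsection{Packing the small items}

\begin{lemma}\label{lem:small}
  Every small pile reaches height at least~$d$.
\end{lemma}

\begin{proof}
  Suppose that some small pile ends below~$d$. Then the lowest small
  pile is below $d$ at all times, which has two consequences.

  First, every small pile is below $d$ without its top item. So the
  items in the small piles, other than the at most $r$ top items, have
  total size less than~$rd$.

  Second, every small item of size at most $c_r$ is put on a pile,
  because $c_r+d\le\tau$. This includes all small items of the $2r$
  LS-bins numbered $r+1,\ldots,3r$. At least $r$ of these bins contain
  no top item of a small pile, and their small items have total size at
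  least $rc_{3r}=rd$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:dnf}
  Dual-Next-Fit covers at least $\frac23(\ms-\eps r-1)$ bins.
\end{lemma}

\begin{proof}
  The small items in the S-bins and the first $2r$ LS-bins have total
  size at least $\ms+rc_r+rd$. The small piles take at most
  $r\tau\le r(c_r+d+\eps)$, so Dual-Next-Fit receives at least
  $\ms-\eps r$. It puts less than $3/2$ into each bin that it covers
  and leaves less than $1$ in an uncovered bin.
\end{proof}

\subsection{Packing the large items}

\begin{lemma}\label{lem:large}
  Every large pile reaches height at least $1-d$. Moreover,
  $b\le r/2+x/6+u$.
\end{lemma}

\begin{proof}
  The $r$ items of the chosen window go on $r$ different piles, after
  which at most $b$ large piles are below $1-d$. As long as such piles
  remain, each of the next $b$ large items goes on one of them and
  raises it to height at least~$1$. This proves the first claim.

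  For $i>3r$, the large item in the $i$th LS-bin has size at least
  $1-c_i\ge1-d$. Hence, at most $3r+x$ items are bad. The six windows
  are disjoint, so the chosen one has at most $(3r+x)/6$ bad items, and
  rounding adds less than~$u$.
\end{proof}

\subsection{Putting it together}

\begin{theorem}\label{thm:main}
  The algorithm $\alg$ reads $\log\log n+O(\log\log\log n)$ bits of
  advice and satisfies $\alg(\sigma)\ge\frac{8}{15}\opt(\sigma)-2$ for
  every sequence~$\sigma$.
\end{theorem}

\begin{proof}
  All $r$ reserved bins are covered, by Lemmas~\ref{lem:small}
  and~\ref{lem:large}. Of the $\mls+x-r-b$ large items outside these
  bins, all but at most one are paired. We add the bins from
  Lemma~\ref{lem:dnf}, and then use $b\le r/2+x/6+u$, followed by
  $r\ge\mls/7-u$ and $x\ge2\mll$:
  \begin{align*}
    \alg(\sigma)
    &\ge r+\frac{\mls+x-r-b-1}{2}+\frac23(\ms-\eps r-1)\\
    &\ge \frac{\mls}{2}+\frac r4+\frac{5x}{12}+\frac23\ms
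         -\Bigl(\frac u2+\frac23\eps r+\frac76\Bigr)\\
    &\ge \frac{15}{28}\mls+\frac56\mll+\frac23\ms
         -\Bigl(\frac{3u}{4}+\frac23\eps r+\frac76\Bigr).
  \end{align*}
  Since $u\le1+\eps\mls$ and $r\le\mls/7$, the last parenthesis is at
  most $\eps\mls+2$. Therefore,
  \[
    \alg(\sigma)\ge\Bigl(\frac{15}{28}-\eps\Bigr)\opt(\sigma)-2
    =\frac{8}{15}\opt(\sigma)-2 .
  \]

  It remains to encode the advice. The oracle writes the integer
  $\log u\le\log(n+1)$ in binary, preceded by a self-delimiting
  encoding of its length~\cite{E75}. This takes
  $\log\log n+O(\log\log\log n)$ bits. It then writes the integers
  $r/u$, $b/u$, $j$, and~$\tau/\eps$. As $2u>\eps\mls$, we have
  $b/u\le r/u<2/(7\eps)=120$. Also, $j\le5$ and
  $\tau/\eps\le2/\eps=840$. So $7+7+3+10=27$ further bits suffice.
\end{proof}

\begin{remark}
  The proof works with $\eps=1/q$ for any positive integer $q$, and the
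  last four integers, together with $q$ itself, then take $O(\log q)$
  bits. For an input of length $n$, take $q=\lceil\log(n+1)\rceil$.
  Since $\opt(\sigma)\le n$, the loss $\eps\cdot\opt(\sigma)$ is
  $o(\opt(\sigma))$. This gives the asymptotic ratio $15/28$ with
  $O(\log\log n)$ bits of advice.
\end{remark}

\section{Concluding remarks}

By Theorems~\ref{thm:lower} and~\ref{thm:main}, every competitive ratio
in $(1/2,8/15]$ has advice complexity $(1+o(1))\log\log n$. The only
part of our advice that grows with the input is the order of magnitude
of~$\mls$.

Determining the best ratio attainable with $O(\log\log n)$ bits is
still open. It would also be interesting to know whether an algorithm
as simple as the one above can match the ratio $135/242$
of~\cite{BNV25}.

\end{document}
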